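# Autonomous Experiments in Scanning Probe Microscopy: How Many Spectra It Takes to Find Every High-Response Cluster

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bayesian optimization has located two of three high-response clusters in a ferroelectric film in 20% of the time of a full grid. We determine the cost of finding all high-response pixels when the response follows the Gaussian process model used in such experiments. For every kernel, the optimal adaptive cost is bracketed by the sizes of two fixed designs. For radial basis function (RBF) and Matérn kernels and rare clusters, we obtain the leading constant, which a hexagonal survey with one follow-up batch attains and no policy improves. In particular, reaching the largest of $N$ pixels on an area of $W^2$ squared RBF length scales takes $(2/\sqrt{27}+o(1))\,W^2/\log\log N$ measurements, a vanishing fraction of the image. We also find the threshold at which a prior image becomes useful, and the exact exponent of the saving. The work is theoretical, and no experiments or simulations are reported.

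---

Spectroscopic scanning probe measurements are slow, and the behavior of interest often occupies a small part of the sample. Vasudevan *et al.* [1] addressed this with Gaussian process (GP) Bayesian optimization of hysteresis loop area in PbTiO₃. After 400 measurements on a 50×50 grid, two of the three high-response clusters had been found, and part of the image remained unexplored. Later workflows added deep kernels [2], novelty-driven acquisition [3] and switching between surrogate models [4]. Their performance is established empirically. This leaves open what it costs to miss nothing, and how much any acquisition function could save.

Existing theory answers these questions only in part. The standard guarantees for GP level set estimation [5–7] are expressed through the information gain. That quantity grows linearly until there is about one measurement per correlation area, so these guarantees do not reach sparser sampling. Mason *et al.* [8] gave a design-based algorithm that matches a frequentist lower bound up to logarithmic factors for linear kernels. Wüthrich *et al.* [9] bounded the shortfall of the best value found in large domains, but did not determine the cost of reaching the maximum. For general active search, longer lookahead can give unbounded gains [10].

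Here, we obtain matching upper and lower bounds over all adaptive policies. The idea of screening cheaply and measuring the survivors is taken from adaptive sensing of independent coordinates [11,12], and the comparison with an optimal design is in the spirit of [8]. The reduction in Theorem 1 and the sharp costs in Theorems 2–4 are, to our knowledge, new.

The image has $N$ pixels. The response $f$, for example the standardized loop area, is a centered GP with unit variance and a known kernel. A measurement returns $f$ at a chosen site plus independent Gaussian noise of variance $\sigma^2$. Sites may be repeated and need not be pixels. A *policy* chooses each site from the previous data, possibly at random, and decides when to stop. Its cost is the expected number of measurements, $\mathbb E n$.

A pixel is *high* if $f(x)>u$, where $u>0$, and *captured* if it is measured. With $Q$ the standard normal tail, there are $M=NQ(u)$ high pixels on average. Let $n^*(u,\delta)$ be the infimum of the cost over policies that miss at most $\delta M$ of them on average. The choice $\delta=\varepsilon/M$ captures every high pixel, and hence every cluster, with probability at least $1-\varepsilon$. A method that merely predicts a shortlist is also covered, since it can finish by measuring the shortlist.

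Let $\mu(x)$ be the posterior mean and $1-v(x)$ the posterior variance. The *explained variance* $v(x)$ depends on the sites but not on the measured values. Let $G(t)$ be the length of the shortest fixed list of sites such that every pixel is either on the list or has $v(x)\ge t^2$, with $G(t)=0$ for $t\le0$. Finally, for $0<\delta<1$ define

$$
Q(b)=\delta\,Q(u),\qquad \rho=\sqrt{1-u^2/b^2},\qquad L=\log(1/\delta). \tag{1}
$$

**Results and Discussion**

We first reduce the adaptive problem to a fixed design problem. All proofs are given in Methods.

**Theorem 1.** *For every kernel, every noise level and every $A>0$,*

$$
G(\rho-A/b)-2Ne^{-A^2/2}\;\le\; n^*(u,\delta)\;\le\; G(\rho+2A/b)+NQ(A). \tag{2}
$$

*The upper bound is attained by measuring a list that realizes $G(\rho+2A/b)$, and then every remaining pixel with $\mu(x)>A\sqrt{v(x)}$. The theorem also holds if free data, jointly Gaussian with $f$, are available beforehand and are counted in $\mu$ and $v$.*

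The lower bound covers expected improvement, probability of improvement and confidence bounds, with any batch size or pathfinder. Stationarity is not required, so a deep kernel with fixed weights is allowed.

The two sides of (2) meet in large images. Suppose that $u\to\infty$, $L/\log u\to\infty$, and $G(\rho/2)\ge Nu^{-C}$ for a constant $C$. Taking $A^2=2(C+1)\log u$ gives

$$
(1-o(1))\,G\big((1-o(1))\rho\big)\le n^*\le(1+o(1))\,G\big((1+o(1))\rho\big). \tag{3}
$$

When $L\ll u^2$ we have $\rho^2\sim2L/u^2$. The survey therefore needs to explain only a small fraction of the variance, because a high peak leaves a detectable trace far from its center.

We now evaluate the cost for the three kernel families offered in [1]. Lengths are in units of the kernel length scale. The pixels are the centers of squares of side $a$ that tile a square of side $W$, and the covariance at distance $s$ is $k(s)$. We call $k$ *short-ranged* if it is positive, strictly decreasing, and satisfies $-\log k(s)\sim c_0s^\gamma$ for some $c_0,\gamma>0$. This includes the RBF kernel ($c_0=1/2$, $\gamma=2$) and all Matérn kernels ($\gamma=1$). The distance at which the correlation falls to $t$ is then asymptotic to

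$$
r(t)=\big(c_0^{-1}\log(1/t)\big)^{1/\gamma}.
$$

Let $F(\nu)$ be the fraction of the plane covered by unit discs on a hexagonal lattice of density $\nu$. It equals $\pi\nu$ for $\nu\le1/\sqrt{12}$ and first reaches 1 at $\nu_0=2/\sqrt{27}\approx0.385$. Let $\nu(\delta)\in(0,\nu_0]$ solve $F(\nu)=1-\delta$.

In Theorems 2 and 3, $u\to\infty$, the kernel and $\sigma>0$ are fixed, and $u^{-B}\le a\le1$ for a fixed $B$. We also assume that $M$ is bounded away from zero, so that there is something to find.

**Theorem 2.** *Let $L=o(u^2)$ and $\tau=\sqrt{\max(1,L)}/u$.*

*(i) If $k$ is short-ranged and $\delta\to\delta_0\in[0,1)$, then*

$$
n^*=(1+o(1))\,\nu(\delta_0)\,\frac{W^2}{r(\tau)^2}. \tag{4}
$$

*A randomly shifted hexagonal survey and one follow-up batch attain this cost.*

*(ii) If $k(s)=(1+s^2/\beta)^{-\beta/2}$ is the rational quadratic kernel and $L/\log u\to\infty$, then $n^*\asymp W^2\psi(\tau)$, where*

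$$
\psi(t)=\begin{cases}t^{2/\beta},&\beta>1,\\ t^2/\log(1/t),&\beta=1,\\ t^{4/\beta-2},&0<\beta<1.\end{cases} \tag{5}
$$

Equation (4) gives the whole trade-off between measurements and recall. Capturing two thirds of the high pixels requires $\nu=2/(3\pi)\approx0.212$, and near-complete capture requires about 1.8 times as much. The leading term depends on neither the noise level nor the pixel size. The transition in (5) occurs where many weak, distant measurements become more informative than the nearest one.

One might hope to spend less by touching each cluster only once, or by seeking only the best pixel. The next theorem shows that the same constant governs these tasks. A *cluster* is a connected set of high pixels that is maximal under edge or corner adjacency. It is *touched* if a measurement falls in the square of one of its pixels.

**Theorem 3.** *Let $k$ be short-ranged. In each case below, the stated cost suffices for success with probability tending to one. For any fixed $\varepsilon>0$, every policy with at most $1-\varepsilon$ times that cost fails with probability bounded away from zero.*

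*(a) Suppose that $\log u\ll\log M\ll u^2$. Capturing every high pixel and touching every cluster both cost*

$$
(1+o(1))\,\nu_0W^2\big/r\big(\sqrt{\log M}/u\big)^2 .
$$

*(b) For fixed $a$ and $N\to\infty$, capturing the pixel with the largest response costs*

$$
(1+o(1))\,\nu_0W^2\big/r\big(1/\sqrt{\log N}\big)^2 .
$$

*For the RBF kernel this is $(\nu_0+o(1))\,W^2/\log\log N$.*

These limits are approached slowly, so (4) should not be used as a numerical prescription for a small image. The two-batch rule itself can be evaluated at any size. Consider a 50×50 grid, an RBF length scale of 5 pixels and $\sigma=0.2$, and seek the pixels above $u=2.326$, the top 1% of the prior. Survey an 11×11 square grid with a spacing of 5 pixels, and follow up with $A=1.25$. A direct calculation in Methods shows that this takes fewer than 386 measurements on average and captures *every* high pixel with probability above 96%. The budget is below the 400 measurements of [1]. The parameters are illustrative and are not fitted to that film.

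**Prior Knowledge Incorporation**

A fast piezoresponse image often carries information about the spectra. It was observed in [1] that using it can help, and that drift can remove the benefit. To quantify this, let

$$
f=\sqrt\kappa\,g+\sqrt{1-\kappa}\,f',
$$

where $g$ and $f'$ are independent GPs with the same short-ranged kernel. The image $g$ is known everywhere at no cost, and it explains a fraction $\kappa\in[0,1)$ of the variance.

**Theorem 4.** *Fix $a$, $\sigma>0$ and $\theta,\varepsilon\in(0,1)$. Let $N\to\infty$ with $M=N^\theta$ and $\delta=\varepsilon/M$. If $\kappa<\theta$, then $n^*\asymp N$. If $\kappa>\theta$, then*

$$
n^*=N^{1-\alpha^2+o(1)},\qquad \alpha=\sqrt{\kappa(1-\theta)}-\sqrt{\theta(1-\kappa)}. \tag{6}
$$

Below the threshold, the image saves at most a constant factor, however it is processed. Above it, measuring the brightest pixels of the image attains the optimal exponent. That rule uses only the correlation between image and response at the same nominal position. Under a fixed registration error of size at most $\Delta$, its guarantee therefore holds with $\kappa$ replaced by $\kappa k(\Delta)^2$, provided that this still exceeds $\theta$.

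**Conclusion**

Under the GP model, rare high-response clusters can all be found at a vanishing sampling density. We have determined that density to leading order for RBF and Matérn kernels, and up to constants for the rational quadratic kernel. An explicit policy attains each bound, and no adaptive policy improves on it at the stated precision.

The guarantees assume a correct and known Gaussian model, which sharp domain walls may violate. They do not count probe travel, hyperparameter estimation, or repeated measurements to rank the captured pixels. Performance on an instrument remains to be tested.

**Methods**

The letters $c$ and $C$ denote positive constants that may change from line to line. The normal hazard rate at $z>0$ lies between $z$ and $z+1/z$. Integrating gives, for $0<z\le z'$,

$$
\frac{z'^2-z^2}{2}\le\log\frac{Q(z)}{Q(z')}\le(1+z^{-2})\frac{z'^2-z^2}{2}. \tag{7}
$$

In particular, $L\le b^2-u^2\le2L$ for $u\ge1$. Hence $A/b=o(\rho)$ for the choice of $A$ leading to (3).

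For sites $x_i$ with covariance matrix $K$, write $k_x$ for the vector of covariances between $f(x)$ and the $f(x_i)$. Without free data,

$$
v(x)=k_x^{\mathsf T}(K+\sigma^2I)^{-1}k_x\le\sigma^{-2}\sum_i k(|x-x_i|)^2. \tag{8}
$$

Adding sites never decreases $v$. A single site at distance $s$ gives $v=k(s)^2/(1+\sigma^2)$.

*Pixels that remain unexplored.* When a policy stops, let $U_t$ be the set of unmeasured pixels with $v(x)\le t^2$. Let $V_{t,A}$ be its subset on which $\mu(x)\ge-At$.

**Lemma 1.** *For any policy, $0<t<1$ and $A>0$, each pixel lies in $U_t\setminus V_{t,A}$ with probability at most $e^{-A^2/2}$. The expected number of missed high pixels is at least*

$$
Q(b')\,\mathbb E|V_{t,A}|,\qquad b'=\frac{u+At}{\sqrt{1-t^2}}. \tag{9}
$$

*Proof.* Fix $x$, and let $\mu_j,v_j$ be the values after $j$ measurements. Free data count as an initial step. Given the past and the next site, $v_j$ is determined, and $\mu_j-\mu_{j-1}$ is centered Gaussian with variance $v_j-v_{j-1}$. Thus $\exp(-\lambda\mu_j-\lambda^2v_j/2)$ is a nonnegative martingale of mean one. Its expectation at termination is at most one.

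Take $\lambda=A/t$. If $v\le t^2$ and $\mu<-At$, the martingale exceeds $e^{A^2/2}$, so Markov's inequality gives the first claim. For $x\in V_{t,A}$, the posterior probability of being high is $Q((u-\mu)/\sqrt{1-v})\ge Q(b')$. Summing over pixels gives (9). ∎

*Proof of Theorem 1.* For the lower bound, put $t=\rho-A/b$, which we may assume is positive. Using $u^2=b^2(1-\rho^2)$,

$$
(b^2-A^2)(1-t^2)-(u+At)^2=2At(b-u)\ge0 .
$$

Hence $b'^2\le b^2-A^2$, and (7) gives $Q(b')\ge e^{A^2/2}Q(b)$. An admissible policy misses at most $\delta M=NQ(b)$ high pixels on average. Lemma 1 therefore gives $\mathbb E|V_{t,A}|\le Ne^{-A^2/2}$, and then $\mathbb E|U_t|\le2Ne^{-A^2/2}$.

In every run, the visited sites together with $U_t$ form a list satisfying the definition of $G(t)$. Thus $G(t)\le n+|U_t|$. Taking expectations proves the lower bound.

For the upper bound, consider a pixel with $w=\sqrt{v(x)}\ge\rho+2A/b$ after the fixed survey. The variable $\mu(x)/w$ is standard normal, so the pixel enters the second batch with probability $Q(A)$. Moreover,

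$$
u-b\sqrt{1-w^2}=\frac{b(w^2-\rho^2)}{\sqrt{1-\rho^2}+\sqrt{1-w^2}}\ge\frac{bw(w-\rho)}2\ge Aw .
$$

A skipped pixel has $\mu(x)\le Aw$, so its posterior probability of being high is at most $Q(b)=\delta Q(u)$. Summing over pixels completes the proof. ∎

*Covering.* We use Fejes Tóth's moment theorem [13]. Let $D$ be a convex polygon with at most six sides, let $P$ be a set of $n$ points, and let $\phi$ be nondecreasing. Then

$$
\int_D\phi(\operatorname{dist}(x,P))\,dx\ge n\int_H\phi(|x|)\,dx,
$$

where $H$ is the regular hexagon of area $|D|/n$ centered at the origin. Taking $\phi$ to be the indicator of $(R,\infty)$ shows that $n$ discs of radius $R$ cover at most a fraction $F(nR^2/W^2)$ of the image.

The function $F$ is concave. Indeed, $F(\nu)=\nu J(1/\nu)$, where $J(z)$ is the area of the unit disc inside a concentric regular hexagon of area $z$. The derivative $J'(z)$ is the fraction of the hexagon's perimeter inside the disc, which is nonincreasing. So $J$ is concave, and hence so is $\nu J(1/\nu)$. It follows that $F$ is strictly increasing on $[0,\nu_0]$.

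**Lemma 2.** *Let $k$ be short-ranged, $t\to0$ and $\mathbb En=O(W^2)$. For every fixed $\varepsilon>0$,*

$$
\mathbb E|U_t|/N\ge1-F\big((1+2\varepsilon)^2r(t)^2\,\mathbb En/W^2\big)-o(1). \tag{10}
$$

*Proof.* Put $R=(1+\varepsilon)r(t)$. The squares of pixels within $R$ of a site are covered by discs of radius $R+1\le(1+2\varepsilon)r(t)$. The moment theorem and Jensen's inequality bound their expected fraction by the $F$ term in (10).

By (8), the sum of $v(x)$ over all other pixels is at most

$$
\frac{2\pi n}{\sigma^2a^2}\int_{R-1}^\infty k(s-1)^2s\,ds=\frac n{a^2}\,t^{2(1+\varepsilon)^\gamma+o(1)} .
$$

Hence only $o(n/a^2)$ of these pixels have $v>t^2$. Divide by $N=W^2/a^2$ and take expectations. ∎

*Proof of Theorem 2(i).* For the lower bound we may assume $\mathbb En=O(W^2)$. Set

$$
A=\log(1/\tau),\qquad t=\tau/A^2 . \tag{11}
$$

Then $A\to\infty$ and $r(t)\sim r(\tau)$. Since $u\tau\ge1$,

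$$
b'^2-u^2=\frac{2uAt+A^2t^2+u^2t^2}{1-t^2}=O\!\left(\frac{u^2\tau^2}{A}\right)=o(\max(1,L)).
$$

Lemma 1 and (7) give

$$
\mathbb E|U_t|/N\le\delta\,e^{o(\max(1,L))}+e^{-A^2/2}=\delta_0+o(1).
$$

Combining this with (10) and letting $\varepsilon\to0$ gives $\liminf\mathbb En\,r(\tau)^2/W^2\ge\nu(\delta_0)$.

For the upper bound, put $R=(1-\varepsilon)r(\tau)$. Take $\nu=\nu_0$ if $\delta_0=0$, and take $\nu$ slightly above $\nu(\delta_0)$ otherwise. Shift a hexagonal lattice of density $\nu/R^2$ uniformly at random, and measure its points within $R$ of the image. Because $M$ is bounded below, $W$ exceeds every power of $u$. The survey therefore costs $(1+o(1))\nu W^2/R^2$.

Each pixel is within $R$ of a site with probability $F(\nu)$, independently of $f$. Such a covered pixel has

$$
\sqrt{v(x)}\ge k(R)/\sqrt{1+\sigma^2}=\tau^{(1-\varepsilon)^\gamma+o(1)} .
$$

Since $1/u\le\tau\to0$, this is of larger order than $\tau+\sqrt{\log u}/u$.

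Apply the second batch of Theorem 1 to the covered pixels, with miss fraction $\delta_1=\min(\delta,1/u)$ and with $A=C\sqrt{\log u}$. For these parameters $\rho+2A/b=O(\tau+\sqrt{\log u}/u)$, so the condition on $v$ holds. For large $C$ the batch costs

$$
NQ(A)\le W^2u^{2B-C^2/2}=o(W^2/R^2).
$$

The total miss fraction is at most $1-F(\nu)+\delta_1$, which is eventually at most $\delta$. Let $\varepsilon\to0$ and $\nu\to\nu(\delta_0)$. ∎

*Proof of Theorem 2(ii).* Here $\rho\asymp\tau$. By (3), it suffices to prove $G(t)\asymp W^2\psi(t)$ for $t\asymp\tau$.

For the lower bound, write $k(s)=\int e^{-\lambda s^2}d\Gamma(\lambda)$, where $\Gamma$ is the gamma law with shape $\beta/2$ and rate $\beta$. Splitting the integral at $\lambda=S^{-2}$ decomposes $f$ into independent fields $f_1+f_2$. The part with small $\lambda$ has variance at most $CS^{-\beta}$, and the other part has covariance

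$$
k_2(s)\le e^{-s^2/(2S^2)}k(s/\sqrt2)\le Cs^{-\beta}e^{-s^2/(2S^2)} .
$$

Choose $S\asymp t^{-2/\beta}$ so that $\operatorname{Var}f_1\le t^2/2$. Revealing $f_1$ can only increase $v$, so (8) gives

$$
v(x)\le t^2/2+\sigma^{-2}\sum_ik_2(|x-x_i|)^2 .
$$

Put $R=t^{-1/\beta}$ and take a list realizing $G(t)$. Count the pixels within $R$ of a site directly, and the others by Markov's inequality. Every pixel must be counted, so

$$
1\le\frac{C\,G(t)}{W^2}\left[R^2+t^{-2}\int_{R/2}^\infty s^{1-2\beta}e^{-s^2/(4S^2)}ds\right].
$$

The integral is $O(R^{2-2\beta})$, $O(\log(1/t))$ or $O(S^{2-2\beta})$ for $\beta>1$, $\beta=1$ and $\beta<1$, respectively. In each case the bracket is $O(1/\psi(t))$.

For the upper bound, use a square lattice of large spacing $h$. If $\beta>1$, the nearest site gives $v\ge ch^{-2\beta}$. If $\beta\le1$, use the sites within $T=h^{2/(2-\beta)}$ of $x$. Their covariance matrix has row sums, and hence norm, at most $1+Ch^{-2}T^{2-\beta}=O(1)$. The equality in (8) then gives

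$$
v(x)\ge c|k_x|^2\ge ch^{-2}\int_h^Ts^{1-2\beta}ds .
$$

This is of order $h^{-2}\log h$ for $\beta=1$, and $h^{-2\beta/(2-\beta)}$ for $\beta<1$. In all three cases $v\ge t^2$ holds with $h^{-2}\asymp\psi(t)$. Since $h$ and $T$ are at most powers of $u$, extending the lattice beyond the image has negligible cost. ∎

*Proof of Theorem 3(a).* Theorem 2(i) with $\delta=M^{-2}$ gives the stated cost, with failure probability at most $1/M$.

Conversely, put $\tau=\sqrt{\log M}/u$ and choose $A,t$ by (11). Suppose that $\mathbb En\le(1-\varepsilon)\nu_0W^2/r(\tau)^2$. Lemmas 1 and 2 give $\mathbb E|V_{t,A}|\ge2cN$. Thus $|V_{t,A}|\ge cN$ with probability at least $c$.

Condition on data for which this holds. Greedily choose $N'\ge Nu^{-C}$ pixels of $V_{t,A}$ at mutual distances at least $u$. Their prior covariances are at most $k(u)\le t^2$. Conditioning subtracts a positive semidefinite matrix whose diagonal entries are at most $t^2$. Their posterior correlations are therefore at most $\omega=3t^2$.

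Slepian's inequality [14] states that increasing the correlations of standard Gaussian variables makes their maximum stochastically smaller. So the largest standardized posterior residual stochastically dominates

$$
\sqrt{1-\omega}\,\max_{1\le i\le N'}Z_i+\sqrt\omega\,Z_0,
$$

where the $Z_i$ are independent standard normals.

Let $z=\sqrt{u^2+\log M}$, which is at least $u+u\tau^2/3$ for large $u$. By (7), $N'Q(z)\ge M^{1/3}u^{-C}\to\infty$. With probability tending to one, therefore, $\max_iZ_i\ge z$ and $|Z_0|\le A$. It follows that, with conditional probability tending to one, some chosen pixel has

$$
f(x)\ge z-O(ut^2+At)=z-o(u\tau^2)>u .
$$

This pixel has $v\le t^2\to0$, so its distance from every site tends to infinity.

It remains to show that its cluster is small. Fix $s_0$ with $k(s_0)\le1/4$. A cluster of diameter above $s_0$ contains two high pixels at a distance in $(s_0,s_0+2]$. Their sum exceeds $2u$ and has variance at most $5/2$. The probability that any such pair exists is at most $CNa^{-2}e^{-4u^2/5}$. This tends to zero because $N=e^{u^2/2+o(u^2)}$. Hence some cluster is untouched with probability at least $c-o(1)$. ∎

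*Proof of Theorem 3(b).* Let $X$ be the number of high pixels. We first recall a standard second-moment estimate [15].

Each pixel has $O(u^2)$ others within distance $u$. Considering sums as above, each such pair is jointly high with probability at most $Q(u)e^{-cu^2}$, since $k(a)<1$. A more distant pair has correlation $\omega\le u^{-3}$. Its joint exceedance probability is

$$
Q(u)^2+\int_0^\omega\frac{e^{-u^2/(1+s)}}{2\pi\sqrt{1-s^2}}\,ds=(1+o(1))Q(u)^2 .
$$

Therefore

$$
\mathbb E X(X-1)\le(1+o(1))M^2+o(M). \tag{12}
$$

For the upper bound, choose $u$ with $M=\log N$. By (12) and Chebyshev's inequality, a high pixel exists with probability tending to one. Theorem 2(i) with $\delta=M^{-2}$ captures all high pixels, including the maximum, with probability tending to one. Since $u\sim\sqrt{2\log N}$, it has the stated cost.

For the lower bound, suppose that the failure probability tends to zero along some subsequence. Fix $m\in(0,1/2)$ and choose $u$ with $M=m$. If $X=1$, missing the high pixel means missing the maximum. The expected number of missed high pixels is thus at most

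$$
\mathbb P(\text{failure})+\mathbb EX(X-1)\le m^2+o(1).
$$

The miss fraction is eventually at most $2m$. Apply Theorem 2(i) with $\delta=2m$, and let $m\to0$. ∎

*Proof of Theorem 4.* Put $\ell=\sqrt{2\log N}$. Then $b\sim\ell$, $u\sim\sqrt{1-\theta}\,\ell$ and $\rho^2\to\theta$.

Given $g$, each measurement is a noisy measurement of $f'$. Let $\mu',v'$ be the corresponding posterior quantities, so that $v=\kappa+(1-\kappa)v'$. For fixed $a$, the sum of $k^2$ over pixels is bounded. By (8), at most $Cn/t^2$ pixels are measured or have $v'\ge t^2$, for any $0<t\le1$.

If $\kappa<\theta$, this gives $G(\rho-A/b)\ge cN$ for every fixed $A$ and large $N$, with $c$ independent of $A$. Choosing $A$ large in (2) gives $n^*\ge cN/2$. The bound $n^*\le N$ is immediate.

Now let $\kappa>\theta$, and define

$$
q(y)=y^2+\frac{(\sqrt{1-\theta}-\sqrt\kappa\,y)^2}{1-\kappa}=1-\theta+\frac{(\sqrt{\kappa(1-\theta)}-y)^2}{1-\kappa}.
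$$

This function decreases on $[0,\sqrt{\kappa(1-\theta)}]$, and $q(\alpha)=1$. The set $Y=\{x:g(x)>y\ell\}$ has expected size $N^{1-y^2+o(1)}$.

For $0<y<\alpha$, measure all of $Y$. Conditioning on $f(x)$ and using the second form of $q$, the expected number of misses is at most

$$
NQ(u)\,Q\!\left(\frac{\sqrt\kappa\,u-y\ell}{\sqrt{1-\kappa}}\right)=N^{1-q(y)+o(1)}\to0 .
$$

Letting $y\uparrow\alpha$ proves the upper bound. This estimate decreases as the correlation $\sqrt\kappa$ increases, which also proves the statement about registration error.

For $\alpha<y<\sqrt{\kappa(1-\theta)}$, suppose that $\mathbb En\le\mathbb E|Y|/\ell^3$. Take $t=1/\ell$ and $A=2$, and apply the first claim of Lemma 1 to $f'$, conditionally on $g$. The expected number of unmeasured pixels in $Y$ with $v'\le t^2$ and $\mu'\ge-2t$ is at least

$$
(1-e^{-2}-C/\ell)\,\mathbb E|Y|\ge\mathbb E|Y|/2 .
$$

Each of them is high with posterior probability at least

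$$
Q\!\left((1+o(1))\frac{u-\sqrt\kappa\,y\ell}{\sqrt{1-\kappa}}\right).
$$

By the first form of $q$, the expected number of misses is at least $N^{1-q(y)+o(1)}\to\infty$. The policy is therefore not admissible. Letting $y\downarrow\alpha$ proves the lower bound. ∎

*The 50×50 example.* Number the pixels from 0 to 49 in each direction, and survey the coordinates $0,5,\dots,50$. The posterior variance is at most the mean squared error of bilinear interpolation from the four surrounding sites. At fractional offsets $(p,p')$, this error is

$$
1-2c_pc_{p'}+d_pd_{p'}+\sigma^2e_pe_{p'},
$$

where

$$
c_p=(1-p)e^{-p^2/2}+pe^{-(1-p)^2/2},\qquad e_p=p^2+(1-p)^2,\qquad d_p=e_p+2p(1-p)e^{-1/2}.
$$

By symmetry, six offsets suffice.

| $(p,p')$ | (0, 0) | (0, 0.2) | (0, 0.4) | (0.2, 0.2) | (0.2, 0.4) | (0.4, 0.4) |
|---|---|---|---|---|---|---|
| Error | 0.040 | 0.043 | 0.056 | 0.055 | 0.073 | 0.092 |

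Thus $v\ge0.9$ at every pixel. The expected cost is at most $121+2500\,Q(1.25)<386$.

Given $f(x)$, the statistic $\mu/\sqrt v$ is normal with mean $\sqrt v\,f(x)$ and variance $1-v$. A high pixel is therefore skipped with probability at most

$$
Q\!\left(\frac{2.326\sqrt{0.9}-1.25}{\sqrt{0.1}}\right)<Q(3.02)<0.0013 .
$$

Since $M<25.1$, the probability of missing any high pixel is below $0.033$.
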